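\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sW}{\mathscr W}
\newcommand{\sE}{\mathscr E}
\newcommand{\Or}{\mathrm O}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\BK}{\mathrm{BKLPR}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
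\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The geometric distribution of Selmer groups]{The geometric distribution of Selmer groups via unipotent averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Landesman and Rains proved that the rank and the $n$-Selmer group of an elliptic curve of height $d$ over $\F_q(t)$ follow the Bhargava--Kane--Lenstra--Poonen--Rains distribution when first $q$, and then $d$, tends to infinity. We give a short proof, valid for every $n$. If a typical orthogonal matrix is multiplied by a random element of a certain abelian unipotent group, its fixed space becomes the kernel of a uniformly random alternating matrix. This removes the need for the exact monodromy group, for higher moments, and for Markov chains.
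\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statistics of Selmer groups}

Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR} conjectured a joint distribution for the rank and the $n$-Selmer group of an elliptic curve over a global field. For the family of all elliptic curves over a fixed field, the main evidence is the average size of $\Sel_n$ for $n\le 5$; see \cite{BSW} and its references. Over $\F_q(t)$ much more can be said if $q$ is allowed to grow before the height does. In that limit Landesman \cite{Lan} found the average size of $\Sel_n$ for every $n$, by proving that a certain monodromy group is large. Feng, Landesman and Rains \cite{FLR} then started from Landesman's theorem and obtained the whole distribution. The purpose of this paper is to show that this second step can be carried out with a little linear algebra.

\subsection{Statement of results}

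\subsubsection{Notation}

For odd $q$, an elliptic curve $E/\F_q(t)$ has a minimal Weierstrass equation
\begin{equation}\label{eq:weierstrass}
y^2=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in H^0(\PP^1,\mathscr O(id)),
\end{equation}
for a unique $d\geq 0$, its \emph{height}. We write $(\rk,\Sel_n)^d_{\F_q}$ for the law of $(\rk E,\Sel_nE)$, where $E$ is uniform among isomorphism classes of height $d$ and $\rk$ is the algebraic rank. Groups are always considered up to isomorphism. The letter $\ell$ denotes a prime, and $\dTV(\mu,\nu)=\sup_P|\mu(P)-\nu(P)|$ is the total variation distance.

\subsubsection{The BKLPR distribution}\label{sss:bklpr}

Give $\Z_\ell^m\oplus\Z_\ell^m$ the quadratic form $(x,y)\mapsto x\cdot y$. Its orthogonal group acts transitively on the isotropic direct summands of rank $m$. Draw two such summands $Z,W$ independently from the invariant probability measure, and put
\[
S_{m,\ell}:=(Z\otimes\Q_\ell/\Z_\ell)\cap(W\otimes\Q_\ell/\Z_\ell).
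\]
The rank of $Z\cap W$ is $0$ or $1$, each with probability $1/2$ \cite[Proposition 5.6]{BKLPR}.

The distribution $\BK_n$ on pairs $(r,G)$ is defined as follows \cite[\S\S5.6--5.7]{BKLPR}. The rank $r$ is uniform in $\{0,1\}$. Given $r$, the primary parts of the $\Z/n\Z$-module $G$ are independent. For $\ell^a\,\|\,n$, the law of the $\ell$-part is the limit as $m\to\infty$ of the law of $S_{m,\ell}[\ell^a]$ conditioned on $\rk(Z\cap W)=r$. Thus $G$ is the sum of $(\Z/n\Z)^r$ and the group which models $\Sha[n]$.

\subsubsection{Main result}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $d\ge2$,
\begin{equation}\label{eq:main}
\limsup_{\substack{q\to\infty\\ \gcd(q,2n)=1}}\dTV\bigl((\rk,\Sel_n)^d_{\F_q},\,\BK_n\bigr)\le 5\sum_{\ell\mid 2n}\ell^{3-2d}.
\end{equation}
In particular, as functions of $(r,G)$,
\[
\lim_{d\to\infty}\limsup_{\substack{q\to\infty\\ \gcd(q,2n)=1}}(\rk,\Sel_n)^d_{\F_q}
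=\lim_{d\to\infty}\liminf_{\substack{q\to\infty\\ \gcd(q,2n)=1}}(\rk,\Sel_n)^d_{\F_q}=\BK_n.
\]
\end{theorem}

The second assertion is \cite[Theorem 1.1]{FLR}. Even $n$ and characteristic $3$ are included.

\begin{remark}
The proof also shows that the algebraic rank may be replaced by the analytic rank, and that for each fixed $d\ge2$ the ranks $0$ and $1$ both have limiting probability $1/2$. Two refinements in \cite{FLR} are not recovered here: the exact monodromy group, and the faster rate $O(2^{-(6d-2)^2})$ of \cite[Theorem 6.4]{FLR}.
\end{remark}

\subsubsection{Comparison with earlier arguments}

Every approach begins by writing $\Sel_nE$ as the fixed module $\Fix(g):=\ker(g-1)$ of a Frobenius element $g$ in an orthogonal group over $\Z/n\Z$. The proof in \cite{FLR} then has three main parts. It determines the monodromy group exactly, using Kneser's generation theorems and special values of $L$-functions to control spinor norms (\S3). It finds the law of $\Fix(g)$ for prime $n$ by counting orbits and interpolating generating functions (\S4). It passes to prime powers by establishing a Markov property for each of the two models, with an additional argument at the prime $2$ (\S5).

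Later work makes this kind of comparison by the moment method for random groups. For quadratic twist families and odd $n$, Ellenberg and Landesman \cite[\S10]{EL} recover the BKLPR distribution from the parity and all the moments $\EE\,\#\mathrm{Surj}(-,H)$, building on a uniqueness theorem of Nguyen and Wood \cite[Theorem 4.1]{NW}. Lee and Yu \cite{LY} prove that Haar random orthogonal and alternating matrices over $\Z_\ell$ give the same limits for odd $\ell$, again by classifying orbits and computing all moments. (At $\ell=2$ they study an odd lattice and find a different answer; our lattice is even.) Such comparisons between a group and its Lie algebra were proposed by Lipnowski, Sawin and Tsimerman \cite{LST}, who pointed out that a direct one is obstructed by the fact that $g$ is far from the identity.

Our comparison is direct. It treats all prime powers alike, it uses no moment beyond the first, and it never computes either distribution. We rely on the same two substantial outside inputs as \cite{FLR}: Landesman's theorem (Theorem \ref{thm:landesman}) and the Birch and Swinnerton-Dyer conjecture in analytic rank at most one (Theorem \ref{thm:bsd}). No result of \cite{FLR} is used.

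\subsection{Overview of the proof}

An isotropic summand of rank $s$ gives a group of isometries $u_A$, indexed by the alternating $s\times s$ matrices $A$. By Landesman's theorem, the law of Frobenius does not change when $g$ is replaced by $u_A^{-1}g$. We may therefore freeze $g$ and let $A$ vary. For all but a small proportion of $g$, the equation $gv=u_Av$ reduces to a square system $(X-AY)z=0$. A single Schur complement turns this system into an \emph{exactly} uniform alternating matrix, of a size which depends on $g$ but is typically close to $s$. The intersection $Z\cap W$ is cut out by a system of the same shape. So both models are mixtures of kernels of large alternating matrices, and it only remains to find the parity of their size.

A first moment estimate at a large auxiliary prime shows that the analytic rank is almost always at most one. In that case $\Sha$ is finite, and the Cassels--Tate pairing forces the parity at every prime to equal the rank. Finally, a reflection in the monodromy group shows that the two parities are equally likely.

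\subsection{Outline of the paper}

Section \ref{s:selmer} collects the arithmetic input. Section \ref{s:monodromy} draws three elementary consequences from large monodromy. The comparison with alternating matrices is in Section \ref{s:distribution}, and Theorem \ref{thm:main} is deduced in Section \ref{s:proof}.

\subsection{Attributions}

The reduction to a random fixed module is that of \cite{Lan,FLR}. Lemma \ref{lem:frobenius} is known; compare \cite{Ces,Hall,Lan}. The transitivity argument in Section \ref{s:monodromy} is Eichler's \cite{Eic}, and the effect of a reflection on a fixed space is classical \cite[Chapter 11]{Tay}. Identity \eqref{eq:wall} underlies Wall's parametrization of isometries \cite{Wall}, and also appears in \cite[\S5.2]{FLR}. Bounding ranks by a first moment at a large prime is an idea of Bhargava; see \cite[Proposition 5]{BS} and \cite[Corollary 1.3]{Lan}. Theorem \ref{thm:comparison}(2) is a case of \cite[Theorem 1.10]{BKLPR}, which we reprove along the way. What we believe to be new is the averaging over the $u_A$.

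\section{Review of Selmer spaces}\label{s:selmer}

In this section we state the results we import, and express the Selmer group and the $L$-function in terms of Frobenius. From now on $d\ge2$ is fixed, and
\[
N:=12d-4,\qquad s:=2d-2.
\]

\subsection{The lattice}

Let $\Lambda:=U^{\oplus s}\oplus(-E_8)^{\oplus d}$, where $U$ is the hyperbolic plane. This is an even unimodular lattice of rank $N$. Denote its pairing by $B$ and put $Q(v):=B(v,v)/2$. Let $e_i,f_i$ be a basis of the $i$th copy of $U$ with $Q(e_i)=Q(f_i)=0$ and $B(e_i,f_i)=1$. Put $V_n:=\Lambda/n\Lambda$, and let $\Or(V_n)$ be the group of automorphisms preserving $Q$ modulo $n$.

Let $\Or^*(\Lambda)\subset\Or(\Lambda)$ be the kernel of the real $(-1)$-spinor norm. This is the continuous character $\Or(\Lambda\otimes\mathbb R)\to\{\pm1\}$ sending the reflection in $w$ to the sign of $-Q(w)$. We need only two facts about $\Or^*(\Lambda)$: it contains the reflections in vectors with $Q(w)=-1$, and it contains every element of $\Or(\Lambda)$ that is joined to $1$ by a path in $\Or(\Lambda\otimes\mathbb R)$.

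\subsection{The Selmer sheaf and its monodromy}

Let $\sW\subset\mathbb A^{12d+3}_{\Z[1/2]}$ be the open set of equations \eqref{eq:weierstrass} whose discriminant is a squarefree binary form of degree $12d$. It meets every fiber over $\Z[1/2]$ \cite[Lemma 3.14]{Lan}. For $x\in\sW(\F_q)$, let $E_x$ be the corresponding curve and $\sE_x\to\PP^1_{\F_q}$ its N\'eron model. All bad fibers have type $\mathrm I_1$. Hence the equation is minimal, the Weierstrass surface is smooth, and $\sE_x$ has connected fibers.

\begin{theorem}[{Landesman \cite[Lemma 3.7, Corollary 3.22, Theorem 4.4]{Lan}}]\label{thm:landesman}
On $\sW_{\Z[1/2n]}$ there is a locally constant sheaf of free $\Z/n\Z$-modules of rank $N$ whose stalk over $x\in\sW(\F_q)$ is the Galois module $H^1(\PP^1_{\ol\F_q},\sE_x[n])$. For each $q$ prime to $2n$, its restriction to $\sW_{\F_q}$ is given by a representation
\[
\rho_{n,q}\colon\pi_1(\sW_{\F_q})\to\Or(V_n),
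\]
and $\Gamma_{n,q}:=\rho_{n,q}(\pi_1(\sW_{\ol\F_q}))$ contains the reduction of $\Or^*(\Lambda)$ modulo $n$.
\end{theorem}

Landesman, whose proof builds on \cite{dJF}, works over the larger open set of all smooth Weierstrass surfaces. Passing to a dense open subset of a smooth variety does not change monodromy groups.

Write $g_{x,n}:=\rho_{n,q}(\Frob_x)$ for the image of geometric Frobenius, defined up to conjugacy. For $x\in\sW(\F_q)$ these elements all lie in one coset $C_{n,q}$ of the normal subgroup $\Gamma_{n,q}\subset\im\rho_{n,q}$. We will not need to know which coset it is.

\begin{lemma}\label{lem:equidistribution}
Let $\gcd(q,2n)=1$ and let $x$ be uniform in $\sW(\F_q)$.
\begin{enumerate}
\item The law of $E_x$ is within $O_d(q^{-1})$, in total variation, of the uniform law on isomorphism classes of height $d$.
\item If $P\subset\Or(V_n)$ is stable under conjugation, then
\[
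\Prob(g_{x,n}\in P)=\#(P\cap C_{n,q})/\#C_{n,q}+O_{n,d}(q^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Isomorphism classes of height $d$ are the orbits of minimal equations under the group $H=\F_q^{2d+1}\rtimes\F_q^\times$ of coordinate changes, and the stabilizers are the automorphism groups. So each orbit has at least $\#H/24$ elements. Those in $\sW(\F_q)$ have exactly $\#H/2$, since there the $j$-invariant is nonconstant. The claim follows because the complement of $\sW(\F_q)$ has $O_d(q^{12d+2})$ points.

(2) This is the Chebotarev theorem; see \cite[\S9.7]{KS}. To see that the constant is independent of the characteristic $p$, let $\mathscr Y\to\sW_{\Z[1/2n]}$ be the finite \'etale cover parametrizing bases of the sheaf. The theorem is proved by counting $\F_q$-points on twists of $\mathscr Y_{\F_q}$, with an error controlled by $\sum_i\dim H^i_c(\mathscr Y_{\ol\F_p},\Q_2)$. This sum is bounded in $p$, by constructibility of direct images with compact support over $\Z[1/2n]$.
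\end{proof}

\subsection{Selmer groups and $L$-functions in terms of Frobenius}

We write $L(E_x,T)\in\Z[T]$ for the $L$-function, so that the analytic rank is its order of vanishing at $T=1/q$.

\begin{lemma}\label{lem:frobenius}
Let $x\in\sW(\F_q)$, and let $n$ and $\ell$ be prime to $q$.
\begin{enumerate}
\item The group $E_x(\ol\F_q(t))$ is torsion free.
\item $\Sel_nE_x\simeq\Fix(g_{x,n})$.
\item $L(E_x,T/q)\equiv\det(1-Tg_{x,\ell})\pmod\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $x$ and put $F=\F_q(t)$.

(1) All fibers are irreducible, so a section $P\ne O$ has canonical height $2d+2(P\cdot O)>0$ \cite[Theorem 8.6]{Shi}.

(2) By the N\'eron property $\sE[n]$ is the direct image of $E[n]$ from $\Spec F$. Hence $H^1(\PP^1_{\F_q},\sE[n])$ is the group of everywhere unramified classes in $H^1(F,E[n])$. Since $\sE$ has connected fibers, $0\to\sE[n]\to\sE\xrightarrow{n}\sE\to0$ is exact, and $H^1(\mathscr O_v,\sE)=0$ at each place $v$ by Lang's theorem. Thus the unramified subgroup $H^1(\mathscr O_v,\sE[n])$ is the image of $E(F_v)/n$, and $\Sel_nE=H^1(\PP^1_{\F_q},\sE[n])$. By (1) we have $H^0(\PP^1_{\ol\F_q},\sE[n])=0$, so the Hochschild--Serre sequence identifies this group with the Frobenius invariants of $H^1(\PP^1_{\ol\F_q},\sE[n])$.

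(3) The Euler factor of $L(E,T/q)$ at $v$ is $\det(1-T^{\deg v}\Frob_v\mid T_\ell\sE_v)^{-1}$, where $\sE_v$ is the fiber at $v$. As $\sE_v$ is connected, $T_\ell\sE_v/\ell=\sE_v[\ell]$. So $L(E,T/q)$ reduces to the $L$-function of the sheaf $\sE[\ell]$. By the trace formula modulo $\ell$ \cite[Fonctions $L$ mod $\ell^n$, Th\'eor\`eme 2.2]{SGA}, the latter is
\[
\prod_{i=0}^2\det\bigl(1-T\Frob\mid H^i(\PP^1_{\ol\F_q},\sE[\ell])\bigr)^{(-1)^{i+1}}.
\]
Here $H^0$ vanishes by (1), and so does $H^2$, by Poincar\'e duality and the Weil pairing.
\end{proof}

\subsection{Curves of small analytic rank}

\begin{theorem}\label{thm:bsd}
If $E/\F_q(t)$ has analytic rank $r\le1$, then $\rk E=r$ and $\Sha(E)$ is finite.
\end{theorem}

By theorems of Tate and Milne, the algebraic rank is at most the analytic rank, and equality implies that $\Sha$ is finite \cite[Lecture 1, \S12]{Ulm}. Equality for $r=1$ comes from the Gross--Zagier formula; a statement valid in all characteristics is \cite[Theorem 1.2.2]{Qiu}.

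When $\Sha$ is finite, the Cassels--Tate pairing on it is perfect and alternating (see \cite{PS}), so $\Sha[n]\simeq H\oplus H$ for some $H$. The sequence $0\to E_x(\F_q(t))/n\to\Sel_nE_x\to\Sha[n]\to0$ splits, because its first term is free over $\Z/n\Z$ by Lemma \ref{lem:frobenius}(1). Therefore
\begin{equation}\label{eq:square}
\Sel_nE_x\simeq(\Z/n\Z)^{\rk E_x}\oplus H\oplus H\qquad\text{if $E_x$ has analytic rank at most $1$.}
\end{equation}

\section{Consequences of large monodromy}\label{s:monodromy}

We now isolate the one property of the coset $C_{n,q}$ that we use, and prove three facts about it.

\subsection{Invariant random isometries}

\begin{definition}
A random element $g\in\Or(V_n)$ is \emph{invariant} if $\gamma g$ has the same law as $g$ for every $\gamma\in\Or^*(\Lambda)$.
\end{definition}

A uniform element of $C_{n,q}$ is invariant, by Theorem \ref{thm:landesman}. Define the \emph{parity} of a finite $\Z/n\Z$-module $G$ to be the vector
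\[
\delta(G):=(\dim G[\ell]\bmod 2)_{\ell\mid n},
\]
and write $\mathbf 0,\mathbf 1$ for the two constant vectors. When a prime $\ell\mid n$ is understood, a bar denotes reduction modulo $\ell$. Since $V_n[\ell]\simeq V_\ell$, we have $\Fix(g)[\ell]\simeq\Fix(\ol g)$.

\begin{proposition}\label{prop:invariant}
Let $g\in\Or(V_n)$ be invariant, and let $\ell\mid n$.
\begin{enumerate}
\item For $0\ne v\in V_\ell$, the vector $\ol gv$ is uniform in $\{w\neq0:Q(w)=Q(v)\}$. Moreover $\Prob(\ol gv=w)\le2\ell^{1-N}$ for every $w$.
\item If $\ell$ is odd, then $(1-T)^2$ divides $\det(1-T\ol g)$ with probability at most $2/(\ell-1)$.
\item The vectors $\delta(\Fix g)$ and $\delta(\Fix g)+\mathbf 1$ have the same law.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:invariant}}

We record two identities, which will be used again later. Expanding $Q(gv)=Q(v)$ gives
\begin{equation}\label{eq:wall}
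B(v,(g-1)v)=-Q((g-1)v).
\end{equation}
The adjoint of $g-1$ is $g^{-1}-1$, and $B$ is nondegenerate on $V_\ell$, so
\begin{equation}\label{eq:perp}
\im(\ol g-1)=\Fix(\ol g)^\perp.
\end{equation}

\begin{proof}[Proof of (1)]
For $e,w\in\Lambda$ with $Q(e)=B(e,w)=0$, the Eichler transvection
\[
\tau_{e,w}(v):=v+B(v,e)w-\bigl(B(v,w)+Q(w)B(v,e)\bigr)e
\]
is an isometry. Scaling $w$ joins it to $1$, so it lies in $\Or^*(\Lambda)$. For uniformity it suffices to show that these elements carry any nonzero $v\in V_\ell$ to $Q(v)e_1+f_1$.

Write $v=\alpha e_1+\beta f_1+v'$ with $v'\in V':=\langle e_1,f_1\rangle^\perp$. Every $w\in V'$ lifts to a vector of $\Lambda$ orthogonal to $e_1$ and $f_1$, and the corresponding transvections act by
\[
\tau_{e_1,w}\colon(\beta,v')\mapsto(\beta,\,v'+\beta w),\qquad
\tau_{f_1,w}\colon(\beta,v')\mapsto(\beta-B(v',w)-\alpha Q(w),\,v'+\alpha w).
\]
Applying one of them if necessary, we may assume $v'\ne0$. The space $V'$ is spanned by isotropic vectors, namely $e_2$, $f_2$ and the $z+e_2-Q(z)f_2$ with $z\in V'$ orthogonal to $e_2,f_2$. So there is an isotropic $w\in V'$ with $B(v',w)=\beta-1$, and applying $\tau_{f_1,w}$ we may assume $\beta=1$. Then $\tau_{e_1,-v'}$ takes $v$ into $\F_\ell e_1+f_1$, necessarily to $Q(v)e_1+f_1$.

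Since $Q(v)=\alpha\beta+Q(v')$, each value of $Q$ is taken by $(\ell-1)\ell^{N-2}\ge\ell^{N-1}/2$ vectors with $\beta\ne0$. This gives the bound.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), for each $b\in\F_\ell$ the expected number of nonzero fixed vectors with $Q(v)=b$ is $1$. Hence $\dim\Fix(\ol g)\ge2$ with probability at most $\ell/(\ell^2-1)$, and $\Fix(\ol g)$ is an isotropic line with probability at most $1/(\ell-1)$. If $1$ is a multiple eigenvalue of $\ol g$, one of these events occurs. Indeed, if $\Fix(\ol g)$ is a line, then it belongs to a Jordan block of size at least $2$, so it lies in $\im(\ol g-1)$. It is then isotropic by \eqref{eq:perp}, as $\ell$ is odd.
\end{proof}

\begin{proof}[Proof of (3)]
Let $w=e_1-f_1$, so that $Q(w)=-1$. The reflection $\sigma(v)=v+B(v,w)w$ lies in $\Or^*(\Lambda)$. It suffices to show, for each $\ell\mid n$, that the dimension of
\[
\Fix(\sigma\ol g)=\{v\in V_\ell:(\ol g-1)v=B(v,w)w\}
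\]
differs from that of $\Fix(\ol g)$ by one. If $w\notin\im(\ol g-1)$, this space is $\Fix(\ol g)\cap w^\perp$, which has codimension one in $\Fix(\ol g)$ by \eqref{eq:perp}. If $w=(\ol g-1)v_0$, it is contained in $\Fix(\ol g)\oplus\F_\ell v_0$. Equality holds, because $\Fix(\ol g)\subset w^\perp$ by \eqref{eq:perp} and $B(v_0,w)=1$ by \eqref{eq:wall}.
\end{proof}

\section{The distribution of the fixed module}\label{s:distribution}

The goal of this section is Theorem \ref{thm:comparison}, which expresses both $\Fix(g)$ and the BKLPR model through random alternating matrices. Its two parts are applications of a single statement, Proposition \ref{prop:key}.

\subsection{The alternating model}

For $R=\Z/\ell^a\Z$ or $\Z_\ell$, let $\Alt_c(R)$ be the group of $c\times c$ matrices $A$ with $z^\top Az=0$ for all $z\in R^c$. ``Uniform'' refers to Haar measure. We call $M$ and $PMP'$ \emph{equivalent} when $P$ and $P'$ are invertible. Recall that a block matrix with $M_{22}$ invertible is equivalent to the direct sum of an identity matrix and its \emph{Schur complement} $M_{11}-M_{12}M_{22}^{-1}M_{21}$.

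Let $\mu_{\ell^a,c}$ be the law of $\ker A$ for $A$ uniform in $\Alt_c(\Z/\ell^a\Z)$. An alternating matrix over a field has even rank, so this law is supported on groups $G$ with $\dim G[\ell]\equiv c\pmod2$.

\begin{lemma}\label{lem:limit}
There are probability laws $\mu^0_{\ell^a}$ and $\mu^1_{\ell^a}$ such that $\dTV(\mu_{\ell^a,c},\mu_{\ell^a}^{c\bmod2})\le\ell^{-c}$ for all $c\ge0$.
\end{lemma}

\begin{proof}
Let $A\in\Alt_{c+2}(\Z/\ell^a\Z)$ be uniform. With probability $1-\ell^{-c-1}$, its first row contains a unit; let $A_{1j}$ be the first one. Condition on rows $1$ and $j$. The principal block on $\{1,j\}$ is invertible, and its Schur complement is the remaining $c\times c$ block plus a fixed alternating matrix, hence is uniform. So $\dTV(\mu_{\ell^a,c+2},\mu_{\ell^a,c})\le\ell^{-c-1}$. Now sum the geometric series.
\end{proof}

For a parity vector $\epsilon=(\epsilon_\ell)_{\ell\mid n}$, let $\mu_n^\epsilon$ be the law of the direct sum, over $\ell^a\,\|\,n$, of independent groups with laws $\mu_{\ell^a}^{\epsilon_\ell}$. It is supported on groups of parity $\epsilon$.

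\begin{theorem}\label{thm:comparison}
Let $n\geq 2$.
\begin{enumerate}
\item If $g\in\Or(V_n)$ is invariant, then the law of $\Fix(g)$ is within $5\sum_{\ell\mid n}\ell^{1-s}$, in total variation, of
\[
\sum_\epsilon\Prob\bigl(\delta(\Fix g)=\epsilon\bigr)\,\mu_n^\epsilon.
\]
\item Under $\BK_n$, the law of $G$ is $\mu_n^{\mathbf 0}$ given $r=0$, and $\mu_n^{\mathbf 1}$ given $r=1$.
\end{enumerate}
\end{theorem}

\subsection{The key computation}

\begin{proposition}\label{prop:key}
Let $R=\Z/\ell^a\Z$ or $\Z_\ell$. Let $X,Y$ be $m\times m$ matrices over $R$ such that
\[
Y^\top X\text{ is alternating}\qquad\text{and}\qquad\ker\ol X\cap\ker\ol Y=0,
\]
and let $c$ be the rank of $\ol Y$. If $A$ is uniform in $\Alt_m(R)$, then $X-AY$ is equivalent to $A'\oplus I_{m-c}$, where $A'$ is a function of $A$ which is uniform in $\Alt_c(R)$.
\end{proposition}

\begin{proof}
For invertible $P,P'$, the substitution $(X,Y,A)\mapsto(P^{-\top}XP',\,PYP',\,P^{-\top}AP^{-1})$ preserves the hypotheses, the law of $A$, and the equivalence class of $X-AY$. So we may assume that $Y=I_c\oplus D$ with $\ol D=0$. In blocks of sizes $c$ and $m-c$,
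\[
M:=X-AY=\begin{pmatrix}X_{11}-A_{11}&X_{12}-A_{12}D\\X_{21}-A_{21}&X_{22}-A_{22}D\end{pmatrix}.
\]
The matrix $\ol Y^\top\ol X=\left(\begin{smallmatrix}\ol X_{11}&\ol X_{12}\\0&0\end{smallmatrix}\right)$ is alternating, so $\ol X_{12}=0$. Since $\ol X$ is injective on $\ker\ol Y=0\oplus\F_\ell^{m-c}$, it follows that $\ol M_{22}=\ol X_{22}$ is invertible. Hence $M$ is equivalent to $A'\oplus I_{m-c}$, where $A':=M_{11}-M_{12}M_{22}^{-1}M_{21}$.

For $z\in R^c$ put $w=(z,-M_{22}^{-1}M_{21}z)$. Then $Mw=(A'z,0)$ and $Yw=(z,*)$, so
\[
z^\top A'z=w^\top Y^\top Mw=w^\top(Y^\top X-Y^\top AY)w=0.
\]
Thus $A'$ is alternating. Finally, $A'+A_{11}$ depends only on the blocks of $A$ other than $A_{11}$, while $A_{11}$ is uniform in $\Alt_c(R)$ and independent of those blocks. So $A'$ is uniform.
\end{proof}

\subsection{Averaging over a unipotent group}

Let $J\subset\Lambda$ be the isotropic summand spanned by $e_1,\dots,e_s$. Define
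\[
\iota\colon\Z^s\xrightarrow{\sim}J,\quad z\mapsto\sum_iz_ie_i,\qquad\qquad
\pi\colon\Lambda\to\Z^s,\quad v\mapsto(B(v,e_i))_i,
\]
so that $B(v,\iota z)=(\pi v)^\top z$ and $\pi\iota=0$. We keep the same letters after reducing modulo any integer. For $A\in\Alt_s(\Z)$ put
\[
u_A:=1+\iota A\pi.
\]
Then $Q(u_Av)=Q(v)+(\pi v)^\top A(\pi v)=Q(v)$ and $u_A^{-1}=u_{-A}$. Scaling $A$ joins $u_A$ to $1$, so $u_A\in\Or^*(\Lambda)$. Its action on $V_n$ depends only on $A$ modulo $n$, and every element of $\Alt_s(\Z/n\Z)$ lifts to $\Alt_s(\Z)$.

For $g\in\Or(V_n)$ and $\ell\mid n$, working in $V_\ell$, put
\[
k_\ell(g):=\dim\{v\in J^\perp:(\ol g-1)v\in J\},
\]
and call $g$ \emph{good at $\ell$} if $\Fix(\ol g)\cap J^\perp=0$.

\begin{lemma}\label{lem:exact}
Fix $g\in\Or(V_{\ell^a})$ which is good at $\ell$, and put $c=s-k_\ell(g)$. If $A$ is uniform in $\Alt_s(\Z/\ell^a\Z)$, then $\Fix(u_A^{-1}g)$ has law $\mu_{\ell^a,c}$. In particular $\dim\Fix(\ol g)\equiv c\pmod2$.
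\end{lemma}

\begin{proof}
By \eqref{eq:perp}, goodness says that $\im(\ol g-1)+J=V_\ell$. So $g-1$ induces a surjection from $V_{\ell^a}$ onto the free module $V_{\ell^a}/J$. Its kernel $K:=\{v:(g-1)v\in J\}$ is therefore a free summand of rank $s$, with reduction $\{v\in V_\ell:(\ol g-1)v\in J\}$. Choose a basis of $K$, and let $X$ and $Y$ be the matrices of $\iota^{-1}(g-1)$ and $\pi$ on $K$. Then
\[
\Fix(u_A^{-1}g)=\{v:(g-1)v=\iota A\pi v\}=\{v\in K:Xv=AYv\}.
\]
For $v\in K$, identity \eqref{eq:wall} and the isotropy of $J$ give
\[
(Yv)^\top Xv=B(v,(g-1)v)=-Q((g-1)v)=0.
\]
Also $\ker\ol Y=\ol K\cap J^\perp$ has dimension $k_\ell(g)$, and $\ker\ol X\cap\ker\ol Y=\Fix(\ol g)\cap J^\perp=0$. Proposition \ref{prop:key} now gives the first claim. The second follows because $A=0$ has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}(1)]
Let $A\in\Alt_s(\Z/n\Z)$ be uniform and independent of $g$. By invariance, $\Fix(g)$ has the same law as $\Fix(u_A^{-1}g)$. The reductions of $A$ modulo the prime powers $\ell^a\,\|\,n$ are independent. So if we condition on a value of $g$ which is good at every $\ell\mid n$, Lemmas \ref{lem:exact} and \ref{lem:limit} show that the law of $\Fix(u_A^{-1}g)$ is within $\sum_{\ell\mid n}\ell^{k_\ell(g)-s}$ of $\mu_n^{\delta(\Fix g)}$. Averaging over $g$, the distance we must bound is at most
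\[
\sum_{\ell\mid n}\Bigl(\Prob(g\text{ is not good at }\ell)+\ell^{-s}\,\EE\bigl[\ell^{k_\ell(g)}\bigr]\Bigr).
\]
In $V_\ell$ we have $\#J=\ell^s$ and $\#J^\perp=\ell^{N-s}$. So Proposition \ref{prop:invariant}(1) gives
\begin{align*}
\Prob(g\text{ is not good at }\ell)&\le\sum_{0\ne v\in J^\perp}\Prob(\ol gv=v)\le2\ell^{1-s},\\
\EE\bigl[\ell^{k_\ell(g)}\bigr]&=1+\sum_{0\ne v\in J^\perp}\Prob(\ol gv\in v+J)\le1+2\ell.
\end{align*}
The prime $\ell$ thus contributes at most $(4\ell+1)\ell^{-s}\le5\ell^{1-s}$.
\end{proof}

\subsection{The BKLPR model}

\begin{proof}[Proof of Theorem \ref{thm:comparison}(2)]
Both laws are products over primes, so assume $n=\ell^a$. We use the notation of \S\ref{sss:bklpr}. The orthogonal group preserves the law of $Z$ and acts transitively on the possible $W$. We may therefore draw $W$ from any law we like, independently of $Z$. Take $W=\{(Ay,y):y\in\Z_\ell^m\}$ with $A$ uniform in $\Alt_m(\Z_\ell)$.

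Condition on $Z$, and let the columns of $\left(\begin{smallmatrix}X\\Y\end{smallmatrix}\right)$ be a basis of it. The hypotheses of Proposition \ref{prop:key} hold because $Z$ is an isotropic summand. Let $c$ be the rank of $\ol Y$. The map $(x,y)\mapsto x-Ay$ is surjective with kernel $W$, and its restriction to $Z$ has matrix $X-AY$. So $Z\cap W$ is the kernel of $X-AY$, and $S_{m,\ell}[\ell^a]$ is its kernel modulo $\ell^a$. By Proposition \ref{prop:key}, the latter has law $\mu_{\ell^a,c}$. Moreover $\rk(Z\cap W)=c\bmod2$ almost surely, because a principal minor of $A'$ of size $2\lfloor c/2\rfloor$ is a nonzero polynomial in its entries.

It remains to see that $c$ is large. By Witt's theorem, all nonzero isotropic vectors of $\F_\ell^{2m}$ are equally likely to lie in $\ol Z$. There are at least $(\ell^m-1)\ell^{m-1}$ of them, so each does so with probability at most $\ell^{1-m}$. Hence
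\[
\EE[\ell^{m-c}]=\EE\,\#\bigl(\ol Z\cap(\F_\ell^m\oplus0)\bigr)\le1+\ell.
\]
Conditioning on $\rk(Z\cap W)=r$ amounts to conditioning on $c\equiv r\pmod 2$, an event of probability $1/2$. By Lemma \ref{lem:limit}, the conditional law of $S_{m,\ell}[\ell^a]$ is within $2(1+\ell)\ell^{-m}$ of $\mu^r_{\ell^a}$. Let $m\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first show that \eqref{eq:square} applies to almost all curves, and then combine it with Theorem \ref{thm:comparison}.

\subsection{Bounding the analytic rank}

\begin{proposition}\label{prop:rank}
As $q\to\infty$ through odd prime powers, the proportion of $x\in\sW(\F_q)$ for which $E_x$ has analytic rank at least $2$ tends to $0$.
\end{proposition}

\begin{proof}
Fix odd primes $\ell_1<\ell_2$. Each $q$ is prime to at least one of them; call it $\ell$. If $E_x$ has analytic rank at least $2$, then $(1-T)^2$ divides $L(E_x,T/q)$ in $\Z[1/q][T]$, so it divides $\det(1-Tg_{x,\ell})$ by Lemma \ref{lem:frobenius}(3). By Lemma \ref{lem:equidistribution}(2) and Proposition \ref{prop:invariant}(2), the proportion of such $x$ is at most $2/(\ell_1-1)+O_{d,\ell_1,\ell_2}(q^{-1/2})$. Let $q\to\infty$, and then let $\ell_1\to\infty$.
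\end{proof}

\subsection{Comparing the Selmer distribution with the BKLPR distribution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $n=1$ follows from the case $n=2$ by forgetting the group, so assume $n\ge2$. We write $o(1)$ for quantities tending to $0$ as $q\to\infty$ with $\gcd(q,2n)=1$. By Lemma \ref{lem:equidistribution}(1), we may take our random curve to be $E_x$ with $x$ uniform in $\sW(\F_q)$. Let $g$ be uniform in $C_{n,q}$; it is invariant. By Lemmas \ref{lem:frobenius}(2) and \ref{lem:equidistribution}(2), the laws of $\Sel_nE_x$ and $\Fix(g)$ are within $o(1)$ of each other.

By Proposition \ref{prop:rank}, Theorem \ref{thm:bsd} and \eqref{eq:square}, with probability $1-o(1)$ we have
\begin{equation}\label{eq:parity}
\bigl(\rk E_x,\ \delta(\Sel_nE_x)\bigr)\in\{(0,\mathbf 0),\ (1,\mathbf 1)\}.
\end{equation}
Hence $\delta(\Fix g)\in\{\mathbf 0,\mathbf 1\}$ with probability $1-o(1)$. These two values are equally likely by Proposition \ref{prop:invariant}(3), so each has probability $1/2+o(1)$. Theorem \ref{thm:comparison}(1), with $1-s=3-2d$, now shows that the law of $\Sel_nE_x$ is within
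\[
5\sum_{\ell\mid n}\ell^{3-2d}+o(1)
\]
of $\frac12(\mu_n^{\mathbf 0}+\mu_n^{\mathbf 1})$.

Fix a prime $\ell\mid n$ and apply the map $G\mapsto(\dim G[\ell]\bmod2,\ G)$, which cannot increase total variation distance. By \eqref{eq:parity} it sends $\Sel_nE_x$ to $(\rk E_x,\Sel_nE_x)$ with probability $1-o(1)$. By Theorem \ref{thm:comparison}(2) it sends $\frac12(\mu_n^{\mathbf 0}+\mu_n^{\mathbf 1})$ to $\BK_n$. This proves \eqref{eq:main}. The right side of \eqref{eq:main} tends to $0$ as $d\to\infty$, which gives both iterated limits.
\end{proof}

\end{document}
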